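\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\begin{document}

\begin{center}
{\bfseries RECONSTRUCTION OF THE ELASTIC PROTON-PROTON AND PROTON-ANTIPROTON SPIN MATRICES FROM INITIAL-STATE ASYMMETRIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\begin{center}
\begin{minipage}{150mm}
\centerline{\bf Abstract}
Polarized colliders measure only five spin asymmetries of elastic scattering, too few to fix the helicity amplitudes at a given energy. We prove that the $pp$ and $p\bar p$ asymmetries taken together are generically a complete set. Known at fixed $t$ on two arbitrarily short energy intervals, they determine the five helicity amplitudes of each reaction up to a common factor. The procedure rests on fixed-$t$ analyticity and crossing symmetry, and needs neither a model nor a final-state polarimeter. For amplitudes of Regge type it yields exact derivative relations, which reduce to two cubic equations and obey a power-law error bound. We also give conditions under which five $pp$ observables alone determine all $p\bar p$ spin observables.
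\end{minipage}
\end{center}

\vskip 10mm

\section{Introduction}

The spin structure of soft elastic scattering cannot at present be computed from QCD and has to be extracted from experiment. Each of the reactions $pp\to pp$ and $p\bar p\to p\bar p$ has five helicity amplitudes, whose ratios contain eight real parameters. Polarizing the colliding particles, as in the RHIC program and the PAX proposal, gives only five asymmetries: $A_N$, $A_{NN}$, $A_{SS}$, $A_{LL}$ and $A_{SL}$. Complete experiments at a single kinematic point therefore include measurements of the final polarizations \cite{SB,BLW}; see \cite{WT} for a recent account of the general problem.

It is natural to ask whether crossing symmetry can supply the missing information. We show that it can. The asymmetries of the two reactions measure different combinations of the same five analytic functions, and the ambiguities left by one reaction are in general incompatible with the other.

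\section{Results}

A joint treatment of the two reactions was proposed by Okorokov and Nurushev \cite{ON}. They combined a crossing matrix with a parametrization of $\Phi_1^{pp}$, phenomenological derivative relations in $\sqrt{-t}$, and the assumptions $\Phi_1=\Phi_3$ and $\Phi_2=0$ or $-\Phi_4$. The resulting $p\bar p$ cross sections were later found to disagree with low-energy data \cite{NO}.

Other ways to shorten a complete experiment use elastic unitarity below the inelastic threshold \cite{PRS}, a finite number of partial waves \cite{TPWA}, or Coulomb interference at very small $|t|$ \cite{BKLST}. Derivative analyticity relations have been used with a complete measurement at one energy to remove ambiguities \cite{SKBD}, and fixed-$t$ analyticity is a standard constraint in numerical fits \cite{Osm}. The uniqueness results of \cite{BM} concern spinless particles and use positivity and analyticity in both variables. The relations between polarizations in crossed reactions reviewed in \cite{LNT} are asymptotic. To our knowledge, initial-state data have not been shown to be complete at finite energy and general $t$ in the inelastic region. We neglect electromagnetic effects throughout.

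\medskip\noindent{\bf Amplitudes and crossing.}
The crossing properties of nucleon-nucleon amplitudes are well known \cite{GGMW}. We first put them in a convenient form. Fix $t<0$ and set
$$
P_1=\tfrac12(p_1+p_3),\quad P_2=\tfrac12(p_2+p_4),\quad q=p_3-p_1,\quad
z=\cosh y=\frac{s-u}{4m_p^2-t}.
$$
The physical region is $y\ge0$. The spins on line $j$ are referred to its Breit frame, in which $P_j$ is at rest. The axis $m$ is along $q$, the axis $l$ is along the boost joining the two frames, and $n$ is normal to the scattering plane. With letters modelled on \cite{BLW},
\begin{equation}
2M=(a+b)+(a-b)\sigma_{1n}\sigma_{2n}+(c+d)\sigma_{1m}\sigma_{2m}
+(c-d)\sigma_{1l}\sigma_{2l}+ie(\sigma_{1n}+\sigma_{2n}).
\label{M}
\end{equation}
We write $F=(a,b,c,d,e)$. The matrix $M$ equals $b-c$ on the singlet and $b+c$ on the triplet state with zero projection on $n$. On the triplet states with zero projection on $l$ and on $m$ it is
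$\left(\begin{smallmatrix}a+d&e\\-e&a-d\end{smallmatrix}\right)$.

The initial and final helicity axes are rotated from $l$ about $n$ by $-\chi$ and $\chi$, where $\tan\chi=(\sqrt{-t}/2m_p)\coth(y/2)$. With $\hat a=a\cos2\chi-e\sin2\chi$ and $\hat e=a\sin2\chi+e\cos2\chi$, the helicity amplitudes are
\begin{equation}
\Phi_{1,2}=\tfrac12[\hat a+d\pm(b-c)],\qquad
\Phi_{3,4}=\tfrac12[b+c\pm(\hat a-d)],\qquad
\Phi_5=-\tfrac12\hat e .
\label{hel}
\end{equation}

Let $S_j$, $S_j^5$ and $W_j$ be the scalar, pseudoscalar and axial bilinears of line $j$, and let $N^\mu=\epsilon^{\mu\nu\rho\sigma}P_{1\nu}P_{2\rho}q_\sigma$. The covariant form of (\ref{M}) is
\begin{multline*}
G_1S_1S_2+iG_2\left[S_1(W_2N)+(W_1N)S_2\right]+G_3(W_1N)(W_2N)\\
+G_4S_1^5S_2^5+G_5(W_1P_2)(W_2P_1).
\end{multline*}
In the Breit frames $S\propto1$, $S^5\propto\sigma_m$, $(WN)\propto\sigma_n\sinh y$ and $(WP)\propto\sigma_l\sinh y$, with real coefficients depending only on $t$. Thus $a+b$, $e$, $a-b$, $c+d$, $c-d$ are proportional to $G_1$, $G_2\sinh y$, $G_3\sinh^2y$, $G_4$, $G_5\sinh^2y$ respectively.

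All three bilinears are even under charge conjugation, and crossing of line 2 reverses $P_2$ and $N$. Hence the $p\bar p$ coefficients are $\pm G_j(-z+i0)^*$, with the minus sign for $j=2,5$. Under $y\to y+i\pi$ both $z$ and $\sinh y$ change sign, so only $c-d$ retains a minus sign. Marking $p\bar p$ quantities by a bar, we obtain
\begin{equation}
\bar F(y)=\Pi F(y+i\pi)^*,\qquad \Pi(a,b,c,d,e)=(a,b,d,c,e).
\label{cross}
\end{equation}
The $p\bar p$ helicity amplitudes follow by inserting $\bar F$ in (\ref{hel}). The shift of argument is essential: multiplying $F$ by $z$ multiplies $\bar F$ by $-z$, so no matrix acting at the same $(s,t)$ can replace (\ref{cross}).

The data are taken on open intervals $I$ for $pp$ and $\bar I$ for $p\bar p$, lying above some $y_{\min}\ge0$. Our hypothesis is that the components of $F\not\equiv0$ belong to the ring $\cal A$ of functions that are holomorphic in the half-strip
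$$
{\rm Re}\,y>y_{\min},\qquad 0<{\rm Im}\,y<\pi,
$$
and continuous up to $I$ and $\bar I+i\pi$. This half-strip is the upper $s$ half-plane with a bounded region removed, the domain considered in \cite{BEG}. Nothing is assumed about growth, zeros or the unphysical cut.

Let $\cal K$ be the field of quotients of $\cal A$. By the Luzin--Privalov uniqueness theorem, a nonzero element of $\cal K$ has finite nonzero boundary values almost everywhere on both intervals. We say that some data \emph{determine} $F$ if every nonzero $F'\in{\cal A}^5$ with the same data equals $\lambda F$ with $\lambda\in\cal K$. All normalized spin observables of both reactions are then fixed, also outside $I$ and $\bar I$. If the cross sections are given too, then $|\lambda|=1$ on both intervals.

\medskip\noindent{\bf Initial-state observables.}
Let $A_n$ and $A_{ij}$ be the traces of $M^\dagger M\sigma_{1n}$ and $M^\dagger M\sigma_{1i}\sigma_{2j}$, divided by the trace of $M^\dagger M$. Up to signs and the known rotation by $\chi$, these are the five usual asymmetries. The block form of $M$ gives
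$$
A_n=-2\alpha,\quad A_{nn}=2\kappa-1,\quad A_{mm}=2(\delta+\beta),\quad
A_{ll}=2(\delta-\beta),\quad A_{ml}=-2\gamma .
$$
Here $O=(\alpha,\beta,\gamma,\delta,\kappa)$ is the value at $(v,\tilde v)=(F,F^*)$ of the following functions of two vectors $v,\tilde v\in\mathbb C^5$:
\begin{equation}
\begin{gathered}
\Sigma=\tilde aa+\tilde bb+\tilde cc+\tilde dd+\tilde ee,\qquad
\Sigma\kappa=\tilde aa+\tilde dd+\tilde ee,\qquad
2i\Sigma\alpha=\tilde ae-\tilde ea,\\
2\Sigma\beta=\tilde ad+\tilde da,\qquad
2\Sigma\gamma=\tilde ed+\tilde de,\qquad
2\Sigma\delta=\tilde bc+\tilde cb .
\end{gathered}
\label{obs}
\end{equation}
Interchanging $v$ and $\tilde v$ changes only the sign of $\alpha$.

Put $D_1=a^2+e^2-d^2$ and $D_2=b^2-c^2$. For any pair with $\Sigma\ne0$, substitution of (\ref{obs}) verifies the linear relations
\begin{equation}
\gamma a-\beta e+i\alpha d=0,\qquad
\gamma\tilde a-\beta\tilde e-i\alpha\tilde d=0,
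\label{lin}
\end{equation}
the reflection formulas
\begin{equation}
\begin{aligned}
D_1\tilde a&=\Sigma(\kappa a+2i\alpha e-2\beta d),&\qquad
D_2\tilde b&=\Sigma[(1-\kappa)b-2\delta c],\\
D_1\tilde e&=\Sigma(\kappa e-2i\alpha a-2\gamma d),&
D_2\tilde c&=\Sigma[2\delta b-(1-\kappa)c],\\
D_1\tilde d&=\Sigma(2\beta a+2\gamma e-\kappa d),
\end{aligned}
\label{refl}
\end{equation}
and the determinant identities
\begin{equation}
D_1\tilde D_1=\Sigma^2(\kappa^2-4\alpha^2-4\beta^2-4\gamma^2),\qquad
D_2\tilde D_2=\Sigma^2[(1-\kappa)^2-4\delta^2].
\label{det}
\end{equation}
Conversely, let $v$ obey the first relation (\ref{lin}) for some $O$, with $D_1D_2\ne0$. Define $\tilde v$ by (\ref{refl}) with $\Sigma=1$. Substitution in (\ref{obs}) shows that the pair has the data $O$.

One reaction alone is not sufficient. For ${\rm Im}\,\zeta>0$ the function $(z-\zeta)/(z-\zeta^*)$ belongs to $\cal A$ and has unit modulus for real $z$. Multiply $b+c$ by it, keeping $a$, $d$, $e$ and $b-c$ fixed. The $pp$ cross section and the five $pp$ asymmetries are then unchanged at every energy. The same holds for $p\bar p$ with $b+d$. Multiplying all of $F$ by this function changes no observable, so the common factor $\lambda$ cannot be removed.

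\medskip\noindent{\bf Joint reconstruction.}
A \emph{chain} is a sequence $v_0,\dots,v_5\in\mathbb C^5$. Its $k$-th \emph{link}, $k=0,\dots,4$, is the pair $(\Pi^kv_k,\Pi^kv_{k+1})$, for which (\ref{obs}) defines $\Sigma_k$ and $O_k$. Even links will describe $pp$ scattering and odd links $p\bar p$ scattering. We write $v\wedge w$ for the array of minors $v^iw^j-v^jw^i$.

\medskip\noindent{\bf Lemma.} {\it There is a polynomial map $R:\mathbb C^{25}\to\mathbb C^5$ such that
\begin{equation}
v_2\wedge R(O_0,\dots,O_4)=0
\label{R}
\end{equation}
for every chain with $\Sigma_0\cdots\Sigma_4\ne0$, and $R(O_0,\dots,O_4)\neq0$ for all chains outside an algebraic hypersurface.}

\medskip\noindent{\it Proof.}
We choose $v_0,v_1,\dots$ in turn, each outside a hypersurface that may depend on the previous choices. We require first that all components be nonzero, that $D_1D_2\ne0$ for $v_k$ and $\Pi v_k$, and that $\Sigma_k\ne0$, $\alpha_k\ne0$. By (\ref{det}), both members of any pair with the data $O_k$ then have $D_1D_2\ne0$. By (\ref{refl}), each member is a regular function of the other as a point of the projective space $\mathbb P^4$.

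Call $w_1,\dots,w_k\in\mathbb P^4$ a \emph{trial chain} if its links have the data $O_1,\dots,O_{k-1}$ and $w_1$ obeys the second relation (\ref{lin}) with $O_0$. Say that it \emph{passes test $k$} if $\Pi^kw_k$ obeys the first relation (\ref{lin}) with $O_k$. Only a chain that passes this test can be continued.

Denote the components of $w_j$ by primes, and call $w_j$ \emph{wrong} if $e_ja'_j\ne a_je'_j$. On a link with $\alpha\ne0$ the ratio $a:e$ is defined. It fixes $a:e:d$ by (\ref{lin}) and then $\tilde a:\tilde e$ by (\ref{refl}), and conversely. Hence in a trial chain either all points are wrong or none is.

Let $Z_k$ be the set of end points of wrong trial chains of length $k$. It is constructible, it depends only on $v_0,\dots,v_k$, and $\dim Z_1\le3$. Split $Z_k$ into finitely many irreducible locally closed sets and pick one point in each. For such a point, the left side of test $k$ multiplied by $2\Sigma_k$ is a linear form in $\tilde v=\Pi^kv_{k+1}$. The coefficient of $\tilde d$ in this form is
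$$
e_ka'_k-a_ke'_k\ne0 .
$$
So for $v_{k+1}$ outside finitely many hyperplanes every picked point fails the test, and the test lowers the dimension of every piece. The set $Z_{k+1}$ is a regular image of a subset of the points that pass. Therefore $\dim Z_2\le2$, $\dim Z_3\le1$, finitely many points of $Z_3$ pass test 3, and no point of $Z_4$ passes test 4.

Now take a trial chain $w_1,w_2,w_3$ that passes test 3 and is not wrong. Each of its points obeys two relations (\ref{lin}), one fixing $d$ and one fixing $c$. After rescaling, $w_j$ and $v_j$ can therefore differ only in $b$. Since $\alpha_1\alpha_2\ne0$, the values of $\Sigma_1$ and $\Sigma_2$ also agree. Link 2 then gives
$$
b'_2b'_3=b_2b_3,\qquad b'_2c_3+b'_3c_2=b_2c_3+b_3c_2,
$$
so $b'_2$ equals $b_2$ or $b_3c_2/c_3$. In the same way link 1 shows that $b_2'$ equals $b_2$ or $b_1d_2/d_1$. We add the requirement $b_3c_2d_1\ne b_1d_2c_3$ to the choice of $v_3$. Then $w_2=v_2$.

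The chains so chosen are Zariski dense and have two properties:
\begin{itemize}
\item[(i)] only finitely many $w_2$ occur in trial chains of length 3 that pass test 3;
\item[(ii)] only $w_2=v_2$ occurs in trial chains of length 4 that pass test 4.
\end{itemize}
By Chevalley's theorems these properties define a constructible set, so they hold outside a hypersurface. There, by (ii), the ratios of the components of $v_2$ are constant on the fibres of the map to $(O_0,\dots,O_4)$. In characteristic zero, a regular function that is constant on the fibres of a dominant morphism of irreducible varieties is the pull-back of a rational function on the target \cite{Borel}. The ratios are thus rational in $O_0,\dots,O_4$, and clearing denominators gives $R$. Identity (\ref{R}) extends by continuity to all chains with nonzero $\Sigma_k$. $\Box$

\medskip
Successive reflections in the two edges of the strip would turn $F$ into a chain. Such reflections are familiar in scalar phase retrieval from parallel lines; see \cite{Liehr}. Here $F$ need not continue through either edge, so we carry out the reflections algebraically. ``Generic'' is meant in the sense of prevalence \cite{HSY}: almost every member of a fixed finite-parameter family through \emph{any} amplitude has the property.

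\medskip\noindent{\bf Theorem 1.} {\it Let $I$, $\bar I$ and $F_0\in{\cal A}^5$ be arbitrary, and let $\mu_1,\mu_2,\mu_3$ be real numbers with non-integer differences. Put
\begin{equation}
F(y)=F_0(y)+\sum_{j=1}^3g_j\exp(\mu_jy),\qquad g_j\in\mathbb C^5 .
\label{probe}
\end{equation}
For all $(g_1,g_2,g_3)$ outside a proper real algebraic subset of $\mathbb C^{15}$, the five $pp$ asymmetries on $I$ and the five $p\bar p$ asymmetries on $\bar I$ determine $F$.}

\medskip
The added terms may be arbitrarily small and may fall as arbitrarily high powers of $s$. The competing amplitude $F'$ is any nonzero element of ${\cal A}^5$.

\medskip\noindent{\it Proof.}
Write $f^\#(y)=f(y^*)^*$ and ${\cal K}^\#=\{f^\#:f\in{\cal K}\}$. Let $L$ and $\bar L$ be the rings of measurable functions on $I$ and $\bar I$, modulo null sets. Boundary values embed both fields in both rings. In $L$ we use $f(y)$ and $f^\#(y)$, and in $\bar L$ we use $f(y+i\pi)$ and $f^\#(y-i\pi)$. Form the commutative $\mathbb C$-algebra
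$$
{\cal B}=L\otimes_{{\cal K}^\#}\bar L\otimes_{\cal K}L\otimes_{{\cal K}^\#}\bar L\otimes_{\cal K}L,
$$
and number its factors $0,\dots,4$. It is nonzero, because a tensor product of nonzero algebras over a field is nonzero.

A nonzero amplitude $F$ defines a chain with components in $\cal B$. Take $v_0,v_2,v_4$ to be $F$ in the factors $0,2,4$, and $v_1,v_3,v_5$ to be $F^\#$ in the same factors. The tensor products identify $(v_1,v_2)$ with $(F^\#,F)$ in factor 1, and $(v_3,v_4)$ with $(F^\#,F)$ in factor 3. By (\ref{cross}), $O_k$ is therefore the measured function placed in factor $k$: it is $O$ for even $k$ and $\bar O$ for odd $k$. Each $\Sigma_k$ is invertible, since it comes from a function that is positive almost everywhere.

Identity (\ref{R}) is polynomial in the components and in the $\Sigma_k^{-1}$, so it holds in $\cal B$. If $F'$ has the same data as $F$, then $F\wedge R=F'\wedge R=0$ with the same $R\in{\cal B}^5$, where $F$ and $F'$ are placed in factor 2. It follows that
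$$
(F^iF'^j-F^jF'^i)R^l=0\qquad\mbox{for all }i,j,l .
$$
A nonzero minor is invertible, because it lies in the field $\cal K$. Hence $F'=\lambda F$ whenever $R\ne0$ in $\cal B$.

It remains to show that $R\ne0$ for generic $g$. Let $\Delta(v_0,\dots,v_5)$ be a nonzero polynomial obtained from a component of $R(O_0,\dots,O_4)$ by multiplying by powers of the $\Sigma_k$. Let $E_j$ be the invertible element $\exp(\mu_jy)$ of factor 2, and put $\omega_j=\exp(2\pi i\mu_j)$. The images of this exponential from $\cal K$ and ${\cal K}^\#$ agree in $L$ and have the ratio $\omega_j$ in $\bar L$. Thus the chain of (\ref{probe}) is, for $r=0,1,2$,
\begin{equation}
v_{2r}=v_{2r}^{(0)}+\sum_j\omega_j^{r-1}E_j\,g_j,\qquad
v_{2r+1}=v_{2r+1}^{(0)}+\sum_j\omega_j^{r-1}E_j\,g_j^*,
\label{vand}
\end{equation}
where $v^{(0)}$ is the chain of $F_0$.

The $\omega_j$ are distinct, so their Vandermonde matrix is invertible. With $g$ and $g^*$ treated as independent, (\ref{vand}) is an invertible affine change of variables over $\cal B$. Hence $\Delta$ becomes a nonzero polynomial in $g,g^*$ with coefficients in $\cal B$. Apply a $\mathbb C$-linear functional on $\cal B$ that does not annihilate all these coefficients. The result is a nonzero complex polynomial in $g,g^*$, and its zeros form a proper real algebraic set. Outside this set $R\ne0$. We also exclude the value of $g$, if there is one, for which $F\equiv0$. $\Box$

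\medskip\noindent{\bf Derivative relations.}
Suppose now that $F$ is holomorphic in the whole half-plane $H=\{{\rm Re}\,y>y_{\min}\}$. This holds when the helicity amplitudes are finite sums of terms $s^\mu\ln^ks$, as in the usual Regge parametrizations, with or without an Odderon. The data continue meromorphically to $H$, and the chain becomes an ordinary one:
$$
(v_{2r},v_{2r+1})=(F,F^\#)\big(y+2\pi i(r-1)\big),\qquad r=0,1,2 .
$$
Its links have the data
\begin{equation}
(O_0,\dots,O_4)=\big(O(y-2\pi i),\ \bar O(y-\pi i),\ O(y),\ \bar O(y+\pi i),\ O(y+2\pi i)\big).
\label{shift}
\end{equation}
Let $R(y)$ denote $R$ evaluated on (\ref{shift}). The condition $R(y)\not\equiv0$ involves only the data. By (\ref{vand}) at one real $y$, it holds for almost every member of any family (\ref{probe}) with $F_0$ holomorphic in $H$.

\medskip\noindent{\bf Theorem 2.} {\it Let $F$ be holomorphic in $H$ and let $R(y)\not\equiv0$. Then $F(y)$ is proportional to $R(y)$. All amplitude ratios are thus universal rational functions of the shifted asymmetries (\ref{shift}).

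Further, let $\cal F$ be a family of amplitudes that are holomorphic in $H$, uniformly bounded on compact sets, and of unit norm at one fixed point. For each compact $Q\subset H$ there are $C,\theta>0$ such that
\begin{equation}
\max_Q|F\wedge F'|\le C\varepsilon^\theta
\label{stab}
\end{equation}
for every $F'\in\cal F$ whose asymmetries differ from those of $F$ by at most $\varepsilon$ on $I$ and $\bar I$. If $H$ is replaced by the whole plane, any $\theta<1$ is allowed.}

\medskip\noindent{\it Proof.}
The first statement is (\ref{R}). For the second, fix a closed disc $U\subset H$ on which $R(y)$ and all $\Sigma_k$ are nonzero. The functions $\Sigma\Sigma'(O-O')$ and $\bar\Sigma\bar\Sigma'(\bar O-\bar O')$ are holomorphic in $H$ and uniformly bounded on compact sets. They are of order $\varepsilon$ on fixed closed subintervals of $I$ and $\bar I$. By the two-constants theorem they are of order $\varepsilon^{\theta_1}$ on the shifted discs occurring in (\ref{shift}), with $\theta_1>0$ independent of $F'$. Let $\theta_2>0$ be the exponent given by the same theorem for passing from the concentric disc of half the radius of $U$ to $Q$. Put $\theta=\theta_1\theta_2$.

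If (\ref{stab}) failed, there would be a sequence in $\cal F$ with $\varepsilon\to0$ and $\varepsilon^{-\theta}\max_Q|F\wedge F'|\to\infty$. By Montel's theorem we may assume that it converges, and the limit is nonzero. The functions $\Sigma'_k$ of the limit have isolated zeros. Choose a circle that avoids them, concentric with $U$ and in its outer half.

On this circle $O'_k-O_k$ is of order $\varepsilon^{\theta_1}$. Since $F'\wedge R(O'_0,\dots,O'_4)=0$, the array $F'\wedge R(y)$ is of the same order. So is $F'\wedge F$, because $R(y)$ is a nonvanishing multiple of $F$ on $U$. The maximum principle extends this bound to the smaller disc. We then get the order $\varepsilon^\theta$ on $Q$, a contradiction.

In the whole plane, apply the two-constants theorem in discs of growing radius. The harmonic measure of a fixed segment or disc tends to one uniformly on compact sets, so $\theta_1$ and $\theta_2$ can be taken arbitrarily close to one. $\Box$

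\medskip
Every normalized spin observable has the form $F^\dagger\Gamma F/F^\dagger F$. Its error is at most a constant times $|F\wedge F'|/(|F||F'|)$. The bound (\ref{stab}) therefore controls the depolarization, spin-transfer and Wolfenstein parameters of both reactions, away from zeros of the cross sections.

The shifts in (\ref{shift}) are the operators $\exp(ik\pi\,\partial/\partial y)$, understood as analytic continuation. In this sense Theorem 2 is a set of exact derivative relations in energy, without free parameters.

To solve them one need not expand $R$. Normalize $a=1$. Relations (\ref{lin}) for links 2 and 1 give
\begin{equation}
d=\frac{i(\gamma_2-\beta_2e)}{\alpha_2},\qquad
c=-\frac{i(\gamma_1-\beta_1e)}{\alpha_1}.
\label{cd}
\end{equation}
Compute $v_3$ and $v_1$ from (\ref{refl}) and insert them in (\ref{lin}) for links 3 and 0. With (\ref{cd}), this gives two cubic equations for $e$ and $b$:
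\begin{equation}
\left.\begin{aligned}
&\left[\gamma_3(\kappa_2+2i\alpha_2e-2\beta_2d)-\beta_3(\kappa_2e-2i\alpha_2-2\gamma_2d)\right](b^2-c^2)\\
&\qquad\qquad+i\alpha_3(1+e^2-d^2)\left[2\delta_2b-(1-\kappa_2)c\right]=0,\\[1mm]
&\left[\gamma_0(\kappa_1-2i\alpha_1e-2\beta_1c)-\beta_0(\kappa_1e+2i\alpha_1-2\gamma_1c)\right](b^2-d^2)\\
&\qquad\qquad-i\alpha_0(1+e^2-c^2)\left[2\delta_1b-(1-\kappa_1)d\right]=0.
\end{aligned}\right\}
\label{cubics}
\end{equation}
Discard the solutions at which $D_1D_2$ vanishes for $v_2$ or $\Pi v_2$. By the converse stated after (\ref{det}), those remaining are exactly the points in property (i). For a generic chain they are finite in number, so there are at most nine by B\'ezout's theorem. For each of them compute $v_3$ and $v_4$ from (\ref{refl}), discarding the solution if a denominator vanishes. By property (ii), only the true amplitude satisfies
\begin{equation}
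\gamma_4a_4-\beta_4e_4+i\alpha_4d_4=0 .
\label{test}
\end{equation}
Equations (\ref{cd})--(\ref{test}), with (\ref{hel}) and (\ref{cross}), give the full set of helicity amplitudes of both reactions up to the common factor.

\medskip\noindent{\bf Inelastic thresholds.}
It has long been known that threshold anomalies carry information on amplitudes \cite{Baz}. Here they give simple criteria for global uniqueness. We return to a general $F\in{\cal A}^5$.

Say that a real function $\rho$ has a \emph{threshold singularity} at an interior point $y_0$ of its interval if two conditions hold. It does not agree almost everywhere with an analytic function near $y_0$. To the left of $y_0$ it is a convergent power series in $y_0-y$ and $h$, where $h=\sqrt{y_0-y}$ or $h=(y_0-y)\ln(y_0-y)$.

Such a $\rho$ is not the boundary value of any $f\in\cal K$. Indeed, by boundary uniqueness $f$ would equal the series in a small half-disc about $y_0$. It would then be continuous and real on the diameter, and analytic at $y_0$ by Schwarz reflection.

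For the second part of the next theorem we need one final-state observable, the depolarization parameter
$$
D_{mm}=\frac{{\rm Tr}(\sigma_{1m}M\sigma_{1m}M^\dagger)}{{\rm Tr}(MM^\dagger)}
=\frac1\Sigma\,{\rm Re}\sum_\pm(a\pm d)^*(b\pm c).
$$

\medskip\noindent{\bf Theorem 3.} {\it
(a) Let $\alpha$ and $\bar\alpha$ be nonzero almost everywhere on $I$ and $\bar I$. Suppose that one of $\beta/\alpha$, $\gamma/\alpha$, $\bar\beta/\bar\alpha$, $\bar\gamma/\bar\alpha$, and one of $\delta/(1-\kappa)$, $\bar\delta/(1-\bar\kappa)$, has a threshold singularity. Then the initial-state asymmetries of the two reactions determine $F$.

(b) Let $\alpha\ne0$ almost everywhere on $I$, and let the five functions $a^*,\dots,e^*$ on $I$ be linearly independent over $\cal K$. Then the $pp$ observables $A_n$, $A_{mm}$, $A_{ll}$, $A_{ml}$, $D_{mm}$ on $I$ determine $F$, and hence every $p\bar p$ spin observable.}

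\medskip\noindent{\it Proof.}
(a) Crossing interchanges the two reactions, so in each step it is enough to treat a singularity of the $pp$ ratio. By (\ref{lin}), both $(a,e,id)$ and $(a',e',id')$ are orthogonal to $(\gamma,-\beta,\alpha)$ on $I$. If their vector product were not identically zero, it would be nonzero and parallel to $(\gamma,-\beta,\alpha)$ almost everywhere. Then $\beta/\alpha$ and $\gamma/\alpha$ would be boundary values from $\cal K$, which is excluded.

After dividing $F'$ by a nonzero element of $\cal K$, we therefore have $(a',e',d')=(a,e,d)$. Relation (\ref{lin}) for the other reaction gives $c'=c$. Equality of $\alpha$ and of $\bar\alpha$ gives $\Sigma'=\Sigma$ on both intervals.

Now $|b'|=|b|$ and ${\rm Re}(b'c^*)={\rm Re}(bc^*)$ on $I$. Also $c\not\equiv0$, since $\delta\not\equiv0$. Put $x=b/c$ and $x'=b'/c$. If $b'\not\equiv b$, then $x'\ne x$ almost everywhere, so $x'=x^*$ almost everywhere. In that case
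$$
\frac{\delta}{1-\kappa}=\frac{x+x'}{2(1+xx')}
$$
is a boundary value from $\cal K$, which is again excluded. Hence $b'=b$.

(b) If $\beta/\alpha$ came from $\cal K$, then (\ref{obs}) would give a $\cal K$-linear relation between $a^*$, $e^*$ and $d^*$, in which $d^*$ has the coefficient $a\ne0$. So the first step of (a) applies, and we may take $(a',e',d')=(a,e,d)$ and $\Sigma'=\Sigma$ on $I$. Then $\kappa'=\kappa$. Since $|b\pm c|^2=\Sigma(1-\kappa\pm2\delta)$, we have $b'\pm c'=\lambda_\pm(b\pm c)$, with $\lambda_\pm\in\cal K$ of unit modulus on $I$. Equality of $D_{mm}$ reads
$$
\sum_\pm\left[(\lambda_\pm-1)(b\pm c)(a\pm d)^*+(\lambda_\pm^{-1}-1)(a\pm d)(b\pm c)^*\right]=0 .
$$
Linear independence gives $\lambda_\pm=1$. $\Box$

\medskip
The hypothesis of (b) is generic once $I$ contains four square-root thresholds $y_1<\dots<y_4$. To see this, let $F=F_0+\sum_{j=0}^4g_jh_j$, with $h_0=1$ and $h_j=\sqrt{y_j-y}$. For $j\ge1$ we have $h_j^*={\rm sign}(y_j-y)h_j$ on $I$. A $\cal K$-linear relation between the $h_j^*$ gives an identity in $\cal K$ on each of the five subintervals. The $5\times5$ matrix of signs is invertible, so the $h_j^*$ are independent.

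Now project $L$ onto their span by a $\cal K$-linear map. The determinant of the projections of $a^*,\dots,e^*$ is a polynomial in $g^*$ with leading part $\det(g_0^*,\dots,g_4^*)$. It is therefore nonzero for almost all $g$. By Fubini's theorem, for almost all $g$ we also have $\alpha\ne0$ almost everywhere.

\section{Conclusion}

We have shown that the initial-state asymmetries of elastic $pp$ and $p\bar p$ scattering are jointly complete for generic analytic amplitudes, although neither reaction is complete by itself. The result holds at any fixed $t<0$ and on arbitrarily short energy intervals. It achieves the joint reconstruction sought in \cite{ON} with measured asymmetries in place of the model amplitude and the assumed relations between helicity amplitudes. For amplitudes of Regge type the solution is given by (\ref{cd})--(\ref{test}) and obeys the error bound (\ref{stab}). Across four generic thresholds, five $pp$ spin observables fix all $p\bar p$ spin observables, whereas reconstruction at a single point needs at least eight for $pp$ alone.

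The theorems have two limitations. Unitarity is not imposed, and we have not proved that the physical amplitude is generic, although the conditions $R(y)\not\equiv0$ and those of Theorem 3(a) refer only to the data. The constant in (\ref{stab}) has not been estimated, and it may be large when the asymmetries are small. The accuracy needed for an application to RHIC or FAIR data thus remains to be determined.

\end{document}
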